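# Losslessness is necessary for inertia- and damping-independent stability of power systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishizaki, Nishino and Chakrabortty proved that a lossless network is necessary for equilibrium-independent passivity of a system of two-axis generators. Passivity guarantees stability for all inertias and dampings. We prove that this guarantee already forces losslessness, whatever method is used to obtain it. In every lossy network with at least three machines, salient or not, almost every operating point is unstable for some positive inertias and dampings. Both "three" and "almost every" are sharp. The main tool is an exact characterization of the real matrices $L$ for which $M\ddot x+D\dot x+Lx=0$ has no exponentially growing mode for any positive diagonal $M,D$.

## 1. Introduction

### 1.1 Previous results

For non-salient two-axis generators, Ishizaki, Nishino and Chakrabortty [1] showed that the electromagnetic subsystem is equilibrium-independent passive only if the network is lossless. They also identified the largest set of passive equilibria in terms of the synchronizing torque matrix $L$. They noted that losslessness may not be necessary for *stability*. From simulations, they concluded that a spectral condition on $L$ almost exactly describes the stable equilibria of lossy systems too.

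Nishino and Ishizaki [2] extended the passivity analysis to the Park model. Nishino, Onishi and Ishizaki [3] gave an exact small-signal stability condition for lossless networks, which involves neither inertia nor damping.

For lossy networks, the known results include:

- an obstruction to classical energy functions [5];
- sufficient conditions that depend on inertia and damping [6, 7];
- oscillatory instability or loss of hyperbolicity in particular systems [8, 9];
- a theory of static bifurcations [4].

To my knowledge, none of these decides which lossy networks admit a stability guarantee independent of inertia and damping. We answer this question.

### 1.2 Model

As in [1], each of $N$ buses carries a machine, and $I=YV$ with
$$Y=G-jB_0+j\operatorname{diag}(\beta_k).$$
Here $G$ and $B_0$ are weighted graph Laplacians with weights $g_{ik},b_{ik}\ge0$. The graph of lines, $\{g_{ik}+b_{ik}>0\}$, is connected. The network is *lossless* if $G=0$, and *lossy* otherwise.

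For each machine, dropping its index, write $u=e^{j\delta}$, $V=(V_q-jV_d)u$ and $I=(I_q-jI_d)u$. The two-axis model is
$$
\begin{aligned}
&I_d=(E_q-V_q)/X_d',\qquad I_q=(V_d-E_d)/X_q',\qquad P=V_qI_q+V_dI_d,\\
&\tau_d\dot E_q=-E_q-(X_d-X_d')I_d+F,\qquad \tau_q\dot E_d=-E_d+(X_q-X_q')I_q,\\
&M\ddot\delta+D\dot\delta=P_m-P .
\end{aligned}
$$
The nominal frequency is absorbed in $M$ and $D$, and $F>0$ is the field voltage. We assume $\tau_d,\tau_q>0$, $0<X_d'<X_d$ and $0<X_q'<X_q$. We also assume small shunts, as in [1, Appendix B]:
$$\beta X_d<1,\qquad \beta X_q<1. \tag{1}$$
The model of [1] is the case $X_d=X_q$, $X_d'=X_q'$.

An *operating point* is a pair $(\delta,F)\in\mathbb R^N\times(0,\infty)^N$. It determines a unique equilibrium, with $P_m=P$, and this equilibrium does not depend on $M$ or $D$. Linearization gives $\Delta P=K(s)\Delta\delta$. The electromagnetic subsystem of [1] has transfer matrix $K(s)/s$, and $L=K(0)$.

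Call an equilibrium **robustly stable** if, for all positive diagonal $M$ and $D$, its linearization has no eigenvalue with positive real part.

### 1.3 New results

**Theorem 1.** Let $N\ge3$, and fix the network and the synchronous reactances. There is a closed set $\mathcal N$ of operating points, of Lebesgue measure zero and empty if $G=0$, outside which the following are equivalent:

- (a) the equilibrium is robustly stable;
- (b) $K(s)/s$ is positive real;
- (c) the network is lossless and $L\succeq0$.

If $X_d=X_q$ for every machine, membership in $\mathcal N$ depends only on $\delta$.

The equivalence (b)⇔(c) is the content of [1, Theorem 1] for non-salient machines, and (b)⇒(a) is standard. **The new implication is (a)⇒(c).** It reaches the conclusion of [1] without assuming passivity, and it holds for arbitrarily small losses. Its proof also covers the classical, one-axis and Park models (see §6).

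Call a real square matrix $L$ *robust* if $\det(s^2M+sD+L)\neq0$ whenever $\operatorname{Re}s>0$ and $M,D$ are positive diagonal. The *irreducible blocks* of $L$ are its principal submatrices on the strongly connected components of its directed graph.

**Theorem 2.** A real matrix is robust if and only if each irreducible block $L_c$ admits a positive diagonal $\Pi$ such that $\Pi L_c$ is symmetric positive semidefinite.

For classical machines $K(s)\equiv L$. Theorem 2 therefore decides their robust stability at every equilibrium of every network.

The first-order analogue of this problem, $D$-stability, has no known simple characterization [10]. Results in [11, 12] derive Hermitian structure from conditions on all real diagonal shifts, or on a full half-plane of shifts. Robustness directly supplies only sectors, such as the quadrant in (R3) below.

**Theorem 3.** Let $N\ge3$ and $G\ne0$.

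1. The criterion proposed in [1] for lossy networks requires stable flux dynamics and the spectrum of $L$ in the closed right half-plane. It holds on a nonempty open set of operating points. Almost none of these is robustly stable.
2. Consider an operating point outside $\mathcal N$ with $L_{ik}<0$ for all $i\ne k$. For **every** fixed $D$, some $M$ produces a growing oscillation.
3. Suppose $X_d'=X_q'=X'$ for each machine, and replace (1) by the weaker condition $\beta X'<1$ of [1, Theorem 1]. For almost every $V\in\mathbb C^N$, no excitation controller makes an equilibrium with bus voltages $V$ robustly stable.

In part 3, a controller is any smooth finite-dimensional feedback from $(\delta,\dot\delta,E_q,E_d)$ to $F$ that is independent of $M,D$ and has no direct feedthrough from $\dot\delta$. It may be centralized and tuned to the equilibrium.

**Theorem 4 (sharpness).**

1. Some lossy two-machine systems have a nonempty open set of robustly stable operating points.
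2. For each $N\ge3$, some lossy system has an operating point satisfying (a) and (b).

Part 2 also shows that the necessity claim in [1, Theorem 1] must be read over a family of equilibria, as in its proof. It fails at a single equilibrium.

The destabilizing values of $M,D$ may be far from typical machine data. Our results therefore do not conflict with the simulations in [1], which fix $M,D$.

## 2. Preliminaries

### 2.1 The linearization

Identify $\mathbb C^N$ with $\mathbb R^{2N}$, with inner product $\langle a,b\rangle=\operatorname{Re}a^*b$. Call a real matrix *accretive* if its symmetric part is positive definite. Accretive matrices are invertible. Their inverses, principal submatrices and Schur complements are accretive.

Following the energy formulation of [1, 3], put
$$U=\frac12\sum_k\left[\frac{(E_q-V_q)^2}{X_d'}+\frac{(E_q-F)^2}{X_d-X_d'}+\frac{(E_d-V_d)^2}{X_q'}+\frac{E_d^2}{X_q-X_q'}\right]_k .$$
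Let $E=(E_q,E_d)$, and let $T$ be the diagonal matrix with entries $\tau_d/(X_d-X_d')$ and $\tau_q/(X_q-X_q')$. The electrical equations are
$$P=\nabla_\delta U,\qquad T\dot E=-\nabla_EU,\qquad 0=\nabla_VU+jYV .$$

For fixed $\delta$, the map $(E,V)\mapsto(\nabla_EU,\nabla_VU+jYV)$ is affine. The quadratic form of its linear part is at least
$$\sum_k\left[V_q^2/X_d+V_d^2/X_q-\beta|V|^2\right]_k,$$
and it is positive when $V=0$ and $E\neq0$. By (1), the linear part is accretive. So there is a unique equilibrium for each $(\delta,F)\in\mathbb R^{2N}$, and it depends analytically on $(\delta,F)$.

Linearizing and eliminating $V$ gives
$$\Delta P=J_{\delta\delta}\Delta\delta+J_{\delta E}\Delta E,\qquad T\Delta\dot E=-J_{E\delta}\Delta\delta-J_{EE}\Delta E,$$
with $J_{EE}$ accretive. Hence the flux dynamics is always stable, and
$$K(s)=J_{\delta\delta}-J_{\delta E}(sT+J_{EE})^{-1}J_{E\delta}$$
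is analytic on $\operatorname{Re}s\ge0$. The eigenvalues of the full system in that half-plane are the zeros of $\det(s^2M+sD+K(s))$. Rotational invariance gives $K(s)\mathbf 1=0$.

If $G=0$, then $J$ is symmetric. Diagonalizing $T$ and $J_{EE}$ simultaneously gives
$$K(s)=L+\sum_l\frac{s}{s+\lambda_l}v_lv_l^{\mathsf T},\qquad L=L^{\mathsf T},\quad\lambda_l>0,\quad v_l\in\mathbb R^N. \tag{2}$$

### 2.2 Cycle symmetry

A real matrix $W$ is *cycle-symmetric* (CS) if, for all distinct indices $i_1,\dots,i_r$ with $r\ge3$, the *defect*
$$W_{i_1i_2}W_{i_2i_3}\cdots W_{i_ri_1}-W_{i_2i_1}W_{i_3i_2}\cdots W_{i_1i_r}$$
vanishes. The first part of the next lemma is Kolmogorov's reversibility criterion.

**Lemma 1.** $W$ is CS if and only if each irreducible block $W_c$ admits a nonsingular real diagonal $\Pi$ with $\Pi W_c$ symmetric. If also $W_{ik}W_{ki}\ge0$ for all $i,k$, then $\Pi$ can be taken positive.

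Cycle symmetry is preserved by limits, transposition, changes of the diagonal, multiplication by diagonal matrices, and inversion.

*Proof.* Let $W$ be CS. Within a block, each nonzero $W_{ik}$ with $i\neq k$ lies on a directed cycle, so $W_{ki}\ne0$. Define $\pi_k/\pi_i=W_{ik}/W_{ki}$ along a spanning tree. The cycle identities give the same relation on the remaining edges. The converse holds because every cycle with nonzero product lies within one block.

Of the invariances, only inversion needs proof. After a permutation, $W$ is block triangular with diagonal blocks $W_c$. Its inverse is block triangular with diagonal blocks $W_c^{-1}$, and $\Pi W_c^{-1}=\Pi(\Pi W_c)^{-1}\Pi$ is symmetric. ∎

## 3. Proof of Theorem 2

**Sufficiency.** The determinant factors over the irreducible blocks. If $(s^2M+sD+L_c)v=0$ with $v\ne0$, then
$$s^2\,v^*\Pi Mv+s\,v^*\Pi Dv+v^*\Pi L_cv=0.$$
The first two coefficients are positive and the third is nonnegative, so $\operatorname{Re}s\le0$.

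**Necessity.** Let $L$ be a robust $n\times n$ matrix. We use three facts.

**(R1)** *Principal submatrices of $L$ are robust. So are Schur complements with respect to a nonzero diagonal entry.*

Put $M_k=D_k=t$. The determinant equals $t(s^2+s)f_1(s)+f_0(s)$. Here $f_1$ is the corresponding determinant for $L$ with index $k$ deleted. When $L_{kk}\neq 0$, $f_0$ is $L_{kk}$ times the determinant for the Schur complement. Let $t\to\infty$ or $t\to0$, and apply Hurwitz's theorem on limits of zero-free functions.

**(R2)** *For positive diagonal $X$, the spectrum of $XL$ lies in $[0,\infty)$. All principal minors of $L$ are nonnegative.*

Take $M=X^{-1}$ and let $D\to0$. As $s$ ranges over the open right half-plane, $-s^2$ covers $\mathbb C\setminus[0,\infty)$. The claim about minors then follows from (R1).

**(R3)** *$\det(L-\operatorname{diag}\zeta)\ne0$ if every $\zeta_i$ lies in the open first quadrant.*

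Take $s=e^{j\phi}$ with $\phi<\pi/2$ close to $\pi/2$. Each $-\bar\zeta_i$ has argument in $(\phi,2\phi)$, so it equals $M_is^2+D_is$ for some $M_i,D_i>0$. Now conjugate.

**Step 1: if $k$ lies on a directed cycle of length at least 2, then $L_{kk}>0$.**

Suppose $L_{kk}=0$, and multiply row $k$ by $t\to\infty$. The trace is constant, so by (R2) the eigenvalues stay bounded. The sum of the principal minors of each order therefore stays bounded. These minors are nonnegative, so every principal minor containing $k$ is zero.

Take a shortest directed cycle through $k$, and expand the principal minor on its vertex set. By minimality, each nonzero term is a single cycle through all these vertices. The order of the vertices is forced, since the $m$th vertex after $k$ is at directed distance $m$ from $k$. So exactly one term is nonzero, a contradiction.

**Step 2: $L_{ik}L_{ki}\ge0$.**

Otherwise $L_{ii},L_{kk}>0$ by Step 1. Scale the rows of the $\{i,k\}$ submatrix so that its diagonal entries are 1. Its eigenvalues are then nonreal, contradicting (R1) and (R2).

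**Step 3: if $n=3$, then $L$ is CS.**

Put
$$\alpha=L_{12}L_{23}L_{31},\qquad \alpha'=L_{21}L_{32}L_{13},$$
$$p_1=L_{23}L_{32},\qquad p_2=L_{13}L_{31},\qquad p_3=L_{12}L_{21}.$$
Then $p_i\ge0$ and $\alpha\alpha'=p_1p_2p_3$. Suppose $\alpha\neq\alpha'$. Transposing if necessary, assume $|\alpha|>|\alpha'|$. By Step 1, all $L_{kk}$ are positive.

Replace $L_{33}$ by a real number $w\neq0$, and let $Q$ be the Schur complement with respect to that entry. Then
$$Q_{11}=L_{11}-\frac{p_2}{w},\qquad w^2Q_{12}Q_{21}=(p_3w-\alpha)\Big(w-\frac{p_1p_2}{\alpha}\Big). \tag{3}$$
We claim that some nonzero $w<L_{33}$ gives $Q_{11}>0$ and $Q_{12}Q_{21}<0$.

If $\alpha<0$, take $w$ slightly below $p_1p_2/\alpha\le0$. Then $p_3w-\alpha$ is close to $\alpha'-\alpha>0$, and the claim follows from (3).

Now let $\alpha>\alpha'\ge0$. At $w=L_{33}$ the matrix $Q$ is robust, so $Q_{12}Q_{21}\ge0$ by Step 2. By (3), index 3 is therefore either *low*, meaning $L_{33}\le p_1p_2/\alpha$, or *high*, meaning $p_3L_{33}\ge\alpha$. The cyclic analogues hold for indices 1 and 2.

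If two indices, say 1 and 2, were low, then $0<L_{11}L_{22}\le p_3\alpha'/\alpha$. This gives $L_{11}L_{22}<p_3$, contradicting (R2). So two indices are high, and after cyclic relabelling they are 1 and 3. In particular $p_1,p_3>0$. Choose
$$p_1p_2/\alpha<w<\alpha/p_3 .$$
Then $w<L_{33}$, $Q_{12}Q_{21}<0$ and $Q_{11}\ge\alpha/p_1-p_2/w>0$. This proves the claim.

For this $w$ and small $\varepsilon>0$, set
$$\zeta_1=Q_{11}-\varepsilon(1-j),\qquad \zeta_2=Q_{22}+\frac{|Q_{12}Q_{21}|}{2\varepsilon}(1+j),\qquad\zeta_3=L_{33}-w>0 .$$
Both $\zeta_1$ and $\zeta_2$ lie in the open first quadrant, and
$$\det(L-\operatorname{diag}\zeta)=w\big[(Q_{11}-\zeta_1)(Q_{22}-\zeta_2)-Q_{12}Q_{21}\big]=0 .$$
The determinant is affine in $\zeta_2$ with nonzero slope. Move $\zeta_3$ slightly into the upper half-plane and solve again for $\zeta_2$. The resulting zero contradicts (R3).

**Step 4: $L$ is CS for every $n$.**

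Let $n\ge4$. By induction and (R1), all cycles of length less than $n$ have zero defect. After relabelling, it remains to treat the cycle $1\to2\to\dots\to n\to1$, assuming that its product is nonzero.

Suppose $L_{ik}\ne0$ for some $k\not\equiv i,i\pm1 \pmod n$. The identity for the shorter cycle $i\to k\to k+1\to\dots\to i$ gives $L_{ki}\ne0$. Multiply this identity by the one for $k\to i\to i+1\to\dots\to k$, and cancel $L_{ik}L_{ki}$. The result is the identity for the full cycle.

If there is no such entry, take the Schur complement with respect to $L_{nn}>0$. Only two off-diagonal entries change. Entries $(n-1,1)$ and $(1,n-1)$ become $-L_{n-1,n}L_{n1}/L_{nn}$ and $-L_{1n}L_{n,n-1}/L_{nn}$. This matrix is CS by induction, and its identity for $1\to\dots\to n-1\to1$ is the one required.

Finally, Lemma 1 and Step 2 give a positive $\Pi$ with $\Pi L_c$ symmetric. The principal minors of $\Pi L_c$ are nonnegative by (R2), so it is positive semidefinite. ∎

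## 4. Losses destroy cycle symmetry

Let $x_k>0$ satisfy $c_k:=1/x_k-\beta_k>0$. Put
$$H=\operatorname{diag}(c)+B_0\succ0,\qquad A=\operatorname{diag}(1/x_k)+jY=H+jG,\qquad Z=A^{-1}=R+jS,$$
where $R$ and $S$ are real symmetric. Taking the real and imaginary parts of $Z$, and using $A\mathbf1=c$, gives
$$S=-Z^*GZ,\qquad R^{-1}=H+GH^{-1}G,\qquad Sc=0. \tag{4}$$
In particular, if $G\ne0$ then $S\neq 0$. Since $Sc=0$, some off-diagonal entry of $S$ is then nonzero.

**Lemma 2.** The graphs of $R$ and $Z$ are connected. If $N\ge3$ and $G\ne0$, then for some $\theta\in\mathbb R^N$ the matrix
$$\Omega(\theta)_{ik}=\operatorname{Re}\big(e^{-j\theta_i}Z_{ik}e^{j\theta_k}\big)$$
is not CS.

*Proof.* Let $f$ be the indicator vector of a nonempty proper set of buses. By (4) and $G\mathbf 1=0$,
$$f^{\mathsf T}R^{-1}(\mathbf1-f)=-f^{\mathsf T}B_0f-(Gf)^{\mathsf T}H^{-1}(Gf)<0,$$
because some line crosses the cut. Thus $R^{-1}$ is irreducible, and so are $R$ and $Z$.

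Now suppose that $\Omega(\theta)$ is CS for all $\theta$. We work in the graph of $Z$, and call an edge *lossy* if its entry of $S$ is nonzero. We prove three statements that are incompatible.

*(i) Every lossy edge is a bridge.* For a cycle with edges indexed by $m$, cycle symmetry says
$$\prod_m(R_m\cos y_m-S_m\sin y_m)=\prod_m(R_m\cos y_m+S_m\sin y_m) \tag{5}$$
whenever $\sum_m y_m=0$.

Fix an edge $m$, and choose $y_m$ so that its left factor vanishes. At least two other angles remain, so they can be chosen with no other right factor vanishing. Hence the right factor of $m$ vanishes too, and $R_mS_m=0$. This holds for every edge that lies on a cycle.

A lossy edge on a cycle therefore has $R_m=0$. Join its ends by a path in the graph of $R$. All other edges of the resulting cycle have $S=0$. The two sides of (5) for this cycle are then negatives of each other and not identically zero, a contradiction.

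*(ii) Every vertex meets a lossy edge.* Suppose $k$ does not. Then $Sc=0$ gives $S_{kk}=0$. By (4), $v=Z\mathbf e_k$ satisfies $Gv=0$, so $(H+G)v=\mathbf e_k$. The matrix $H+G$ is an irreducible nonsingular M-matrix, so its inverse is entrywise positive. Thus $k$ is adjacent to every other vertex. A lossy edge exists, and it forms a triangle with $k$, contradicting (i).

*(iii) No vertex has degree one.* Put $w_{ik}=b_{ik}+jg_{ik}$, so that $A_{ik}=-w_{ik}$ and $A_{kk}=c_k+\sum_{l\neq k}w_{kl}$. Suppose the only neighbour of $i$ is $k$. Then $v=Z\mathbf e_i$ is supported on $\{i,k\}$, with $v_k\ne0$.

Row $k$ of $Av=\mathbf e_i$ gives $w_{ik}v_i=A_{kk}v_k\ne0$. Each row $l\notin\{i,k\}$ then gives
$$w_{li}A_{kk}+w_{lk}w_{ik}=0 .$$
Since $N\ge3$, some such $l$ is joined by a line to $i$ or $k$. For this $l$, both terms are nonzero. Nonzero weights have argument in $[0,\pi/2]$, and $\arg A_{kk}\in[0,\pi/2)$. Both terms thus lie in the closed upper half-plane, so both are real.

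The first term has argument less than $\pi$, so it is positive and $A_{kk}$ is real. Then every line at $k$ has $g=0$, and the second term is also positive. This is a contradiction.

To finish, delete all bridges. The resulting components, joined by the bridges, form a tree with at least two nodes. A leaf component meets exactly one bridge. By (i) and (ii) every vertex meets a bridge, so this component is a single vertex of degree one. This contradicts (iii). ∎

## 5. The synchronizing torque matrix

**Proposition 1.** If $N\ge3$ and $G\ne0$, the set $\mathcal N$ of operating points at which $L$ is CS is closed and has measure zero. If $X_d=X_q$ for every machine, membership in $\mathcal N$ depends only on $\delta$.

### 5.1 A formula for $L$

In steady state,
$$I_d=(F-V_q)/X_d,\qquad I_q=V_d/X_q. \tag{6}$$
Put
$$\gamma=1/X_q-1/X_d,\qquad \rho=F/X_d+\gamma V_q,$$
so that $P=\rho V_d$. Let $\Lambda_k$ be the real-linear map of $\mathbb C$ with eigenvalue $1/X_{dk}$ on $u_k$ and eigenvalue $1/X_{qk}$ on $ju_k$. The network equation becomes
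$$\mathcal AV-(F_ku_k/X_{dk})_k=0,\qquad\mathcal A=\bigoplus_k\Lambda_k+jY. \tag{7}$$
By (1), $\mathcal A$ is accretive.

The gradient of $P_k$ in $V_k$, and the derivative of row $k$ of (7) in $\delta_k$, are both equal to
$$a_k=u_k(\gamma_kV_{dk}-j\rho_k).$$
Differentiating (7) therefore gives
$$L=\operatorname{diag}(\rho_kV_{qk}-\gamma_kV_{dk}^2)-W(\mathcal A,a),\qquad W(\mathcal A,a)_{ik}=\langle a_i\mathbf e_i,\mathcal A^{-1}a_k\mathbf e_k\rangle. \tag{8}$$

If all $\gamma_k$ vanish, then for $i\ne k$,
$$L_{ik}=-\frac{F_iF_k}{X_{di}X_{dk}}\,\Omega(\delta)_{ik}.$$
In that case Proposition 1 follows from Lemma 2, since the zero set of a nonzero analytic function has measure zero. For salient machines we need one more lemma.

**Lemma 3.** Let $a\in\mathbb C^N$ have nonzero entries, and let $\mathcal A'=\mathcal A+\bigoplus_kt_ka_k\langle a_k,\cdot\rangle$ with $t_k$ real. If $\mathcal A$ and $\mathcal A'$ are accretive, then $W(\mathcal A,a)$ is CS if and only if $W(\mathcal A',a)$ is.

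*Proof.* Call these matrices $W$ and $W'$. Both are accretive. The resolvent identity gives $W-W'=W\operatorname{diag}(t)W'$, so $W'^{-1}=W^{-1}+\operatorname{diag}(t)$. Apply Lemma 1. ∎

In particular, if $a_k$ is an eigenvector of $\Lambda_k$, we may replace $\Lambda_k$ by the scalar equal to its other eigenvalue. Accretivity persists by (1). We use this to remove the saliency of each machine.

### 5.2 Proof of Proposition 1

The defects of $L$ are analytic on $\mathbb R^{2N}$, so $\mathcal N$ is closed. Suppose $\mathcal N$ has positive measure. Then $L$ is CS for **all** $(\delta,F)\in\mathbb R^{2N}$. We derive a contradiction.

**Step 1: align $a_2,\dots,a_N$ with the rotor axes.**

Form $Z=R+jS$ with $x_k=X_{qk}$. Equation (7) is equivalent to $V=Z(\rho_ku_k)_k$. Every $\rho\in\mathbb R^N$ occurs: define $V$ by this formula and set $F=X_d(\rho-\gamma V_q)$. Moreover,
$$V_d=\Gamma\rho,\qquad\Gamma_{ik}=-\operatorname{Im}(\bar u_iZ_{ik}u_k).$$

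Relabel so that $S_{12}\ne0$. Since $S\preceq0$, we have $\Gamma_{22}=-S_{22}>0$. Set $\delta_1=0$. Choose the other angles in the dense set where $\Gamma_{ik}\ne0$ on every edge of $Z$, in both directions.

For real parameters $\xi_2,\dots,\xi_N$, solve
$$\rho_1=1,\qquad(\Gamma\rho)_k=\xi_k\rho_k\quad(k\ge2).$$
Each $\rho_k$ is a rational function of $\xi$, and it is not identically zero. Indeed, its expansion in the variables $1/\xi_l$ is a sum over walks from $k$ to 1, and the monomial of a shortest path arises from no other walk. So for a dense set of $\xi$, all $\rho_k$ are nonzero and
$$a_k=\rho_ku_k(\gamma_k\xi_k-j)\quad\text{for all }k,\qquad\text{where }\xi_1:=(\Gamma\rho)_1.$$

Within this dense set, let $\xi_2\to0$ and $\xi_k\to\infty$ for $k\ge3$. After the equations with $k\ge3$ are divided by $\xi_k$, the limiting linear system is nonsingular. Hence $\rho_k\to0$ for $k\geq 3$, $\rho_2\to-\Gamma_{21}/\Gamma_{22}$, and
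$$\xi_1\to\chi:=\Gamma_{11}-\frac{\Gamma_{12}\Gamma_{21}}{\Gamma_{22}}=-S_{11}+\frac{S_{12}^2\cos^2\delta_2-R_{12}^2\sin^2\delta_2}{S_{22}} .$$

Real rescaling of the $a_k$ and passage to limits both preserve cycle symmetry. Thus $W(\mathcal A,a)$ is CS for
$$a=(\gamma_1\chi-j,\ e^{j\theta_2},\dots,e^{j\theta_N}).$$
Here $\theta_k=\delta_k$ if $k\ge3$ and $\gamma_k\ne0$, and $\theta_k=\delta_k-\pi/2$ otherwise. In these variables,
$$\chi=\chi_0+\chi_1\cos2\theta_2,\qquad \chi_1=-\frac{|Z_{12}|^2}{2S_{22}}\ne0,$$
with $\chi_0$ constant.

**Step 2: remove the saliency of machines $2,\dots,N$.**

For $k\ge2$, $a_k$ is now an eigenvector of $\Lambda_k$. Use Lemma 3 to replace these $\Lambda_k$ by scalars. The resulting operator $\mathcal A_1$ does not depend on $\theta=(\theta_2,\dots,\theta_N)$. Define
$$W(t,\theta)=W\big(\mathcal A_1,(t-j,e^{j\theta_2},\dots,e^{j\theta_N})\big).$$
Then $W(\gamma_1\chi(\theta_2),\theta)$ is CS for a dense set of $\theta$, and hence for all $\theta$.

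**Step 3: $W(0,\theta)$ is CS.**

Let $\mathcal C$ denote entrywise complex conjugation. Since $Y$ is symmetric and $\delta_1=0$, we have $\mathcal C\mathcal A_1\mathcal C=\mathcal A_1^{\mathsf T}$ as real operators. Hence $W(\mathcal A_1,\bar a)=W(\mathcal A_1,a)^{\mathsf T}$.

Because $\overline{t-j}=-(-t-j)$, it follows that $W(-t,-\theta)$ is CS whenever $W(t,\theta)$ is. The function $\chi$ is even, so both matrices $W(\pm\gamma_1\chi(\theta_2),\theta)$ are CS for all $\theta$.

Each index occurs in at most two factors of a cycle product. So any defect of $W(t,\theta)$ has the form
$$\varphi_0(\theta)+\varphi_1(\theta)t+\varphi_2(\theta)t^2,$$
where the $\varphi_i$ are real trigonometric polynomials of degree at most 2 in $\theta_2$. Adding its two vanishing values gives
$$\varphi_0=-\gamma_1^2\chi^2\varphi_2 .$$
But $\chi^2$ has degree exactly 4 in $\theta_2$, and degrees of nonzero real trigonometric polynomials add under multiplication. Therefore $\varphi_0=0$.

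**Step 4: remove the saliency of machine 1.**

At $t=0$, the vector $a_1=-j$ is an eigenvector of $\Lambda_1$. By Lemma 3, $\Omega(-\pi/2,\theta_2,\dots,\theta_N)$ is CS for all $\theta_2,\dots,\theta_N$, for one fixed choice of $x_k\in\{X_{dk},X_{qk}\}$. Since $\Omega$ depends only on angle differences, this contradicts Lemma 2. ∎

## 6. Proofs of Theorems 1 and 3

### Proof of Theorem 1

Take $\mathcal N$ from Proposition 1 if $G\ne0$, and $\mathcal N=\emptyset$ otherwise.

**(c)⇒(b).** This follows from (2).

**(b)⇒(a).** For $\operatorname{Re}s>0$, the matrix $sM+D+K(s)/s$ has positive definite Hermitian part, so it is nonsingular.

**(a)⇒(c).** We first show that $L$ is robust. Otherwise $\det(z^2M_0+zD_0+L)$ has a zero $z_0$ with $\operatorname{Re}z_0>0$, for some positive diagonal $M_0,D_0$. Put $M=M_0/\varepsilon^2$, $D=D_0/\varepsilon$ and $s=\varepsilon z$. As $\varepsilon\to0$,
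$$s^2M+sD+K(s)=z^2M_0+zD_0+K(\varepsilon z)\longrightarrow z^2M_0+zD_0+L$$
locally uniformly in $z$. By Hurwitz's theorem, the full system has an eigenvalue $\varepsilon(z_0+o(1))$. This contradicts (a).

By Theorem 2, $L$ is CS. Outside $\mathcal N$, this forces $G=0$. Then $L$ is symmetric by (2), and positive semidefinite by (R2). ∎

**Other machine models.** The proof of (a)⇒(c) uses only the steady-state relations (6) and the fact that $K$ is analytic at 0 and independent of $M,D$. When $G=0$, the symmetry of $L$ also follows from (8). The implication therefore holds for any mixture of classical, one-axis, two-axis and Park machines with constant field voltage and no armature resistance, with any number of damper windings.

### Proof of Theorem 3

**Part 1.** Consider the *flat point* $\delta=0$, $F_k=1-\beta_kX_{dk}>0$. There $V=\mathbf1$, $\rho_k=1/X_{qk}-\beta_k$ and $a_k=-j\rho_k$.

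Put $C=\operatorname{diag}(\rho)$ and $H_d=\operatorname{diag}(1/X_{dk}-\beta_k)+B_0$. In real and imaginary coordinates,
$$\mathcal A=\begin{pmatrix}H_d&-G\\G&C+B_0\end{pmatrix}.$$
So (8) gives
$$L=C-C\,(C+B_0+GH_d^{-1}G)^{-1}C. \tag{9}$$
This matrix is positive semidefinite, with kernel $\ker B_0\cap\ker G=\mathbb R\mathbf1$.

At nearby operating points, $L$ retains the eigenvalue 0, and its other eigenvalues have positive real part. The flux dynamics is stable by §2.1. So the criterion holds on a neighbourhood of the flat point. By Theorem 1, no operating point outside $\mathcal N$ is robustly stable.

**Part 2.** We reduce to three indices, in the spirit of the three-point hitting-time identity for reversible Markov chains [13].

By Perron–Frobenius, there is a positive diagonal $\Pi$ such that $\hat L=\Pi L$ has zero row and column sums. Since $L$ is not CS, $\hat L$ is not symmetric. Deleting index $N$ leaves a nonsingular M-matrix. It is also nonsymmetric, because its entries determine the last row and column of $\hat L$. So its inverse has a nonsymmetric principal block on some pair $\{i,k\}$.

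Let $Q$ be the Schur complement of $\hat L$ onto $\{i,k,N\}$. It has zero row and column sums and negative off-diagonal entries. Its $\{i,k\}$ block is the inverse of the block just found, so $Q$ is nonsymmetric. Hence, for some $w_1,w_2,w_3>0$ and $\kappa\ne0$,
$$Q=\begin{pmatrix}w_2+w_3&-w_3+\kappa&-w_2-\kappa\\-w_3-\kappa&w_1+w_3&-w_1+\kappa\\-w_2+\kappa&-w_1-\kappa&w_1+w_2\end{pmatrix}.$$

Put $\sigma=w_1w_2+w_2w_3+w_3w_1$. The singular matrix $\operatorname{diag}(w)Q$ has trace $2\sigma$, and its principal $2\times2$ minors sum to $\sigma(\sigma+\kappa^2)$. Its nonzero eigenvalues are therefore $\sigma\pm j\kappa\sqrt\sigma$.

Let $\hat M$ be diagonal, with entries $1/w_1,1/w_2,1/w_3$ on the triple and sufficiently small positive entries elsewhere. By Hurwitz's theorem, $\det(\hat L-\lambda\hat M)$ has a nonreal zero. With $M_0=\Pi^{-1}\hat M$, the polynomial $\det(z^2M_0+L)$ thus has a nonreal zero in the open right half-plane.

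Now fix any $D$, and take $M=M_0/\varepsilon^2$ and $s=\varepsilon z$. Then
$$s^2M+sD+K(s)=z^2M_0+\varepsilon zD+K(\varepsilon z)\longrightarrow z^2M_0+L.$$
Hurwitz's theorem gives a nonreal unstable eigenvalue for small $\varepsilon$.

**Part 3.** Form $A$ and $\Omega$ with $x_k=X_k'$, and put $\eta_k=(E_{qk}-jE_{dk})u_k/X_k'$. The network equation is $AV=\eta$, and $P_k=\langle-j\eta_k,V_k\rangle$. Differentiating in $\delta$ at fixed $E$ gives
$$(J_{\delta\delta})_{ik}=-|\eta_i||\eta_k|\,\Omega(\arg\eta)_{ik}\qquad(i\ne k).$$
The map $V\mapsto\eta$ is a linear bijection. By Lemma 2 and analyticity, $J_{\delta\delta}$ is not CS for almost every $V$. For such $V$, Theorem 2 gives $M_0,D_0$ for which $\det(z^2M_0+zD_0+J_{\delta\delta})$ has a zero with positive real part.

Let $K_c(s)$ be the transfer matrix from $\Delta\delta$ to $\Delta P$ with the controller attached. The power $P$ depends only on $(\delta,E)$, and $\dot\delta$ does not enter $\dot E$ directly. Hence $K_c(s)\to J_{\delta\delta}$ as $|s|\to\infty$. Take $M=\varepsilon^2M_0$, $D=\varepsilon D_0$ and $s=z/\varepsilon$. Hurwitz's theorem gives an unstable eigenvalue for small $\varepsilon$. ∎

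## 7. Proof of Theorem 4

**Part 1.** For $N=2$, the relation $K\mathbf1=0$ gives
$$K=\begin{pmatrix}k_1&-k_1\\-k_2&k_2\end{pmatrix},\qquad \det(s^2M+sD+K)=m_1m_2\Big(1+\frac{k_1}{m_1}+\frac{k_2}{m_2}\Big),$$
where $m_i=M_is^2+D_is$.

Start at the flat point of a lossless system with $\beta=0$. There $k_1=k_2=k$. Formula (9), and the same calculation at fixed $E$, give
$$0<k(0)=\frac1{X_{q1}+X_{q2}+1/b_{12}}<\frac1{X_{q1}'+X_{q2}'+1/b_{12}}=k(\infty).$$
By (2), this point is robustly stable, and
$$\operatorname{Re}k_i(j\omega)>0,\qquad(\omega+\omega^{-1})\operatorname{Im}k_i(j\omega)>0$$
for all $\omega\in[0,\infty]$, with the endpoints understood as limits.

These functions are jointly continuous in $\omega\in[0,\infty]$, the conductance $g_{12}$ and the operating point. By compactness, the inequalities persist on a connected neighbourhood of the starting parameters. This neighbourhood does not depend on $M,D$.

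Throughout it, for $0<\omega<\infty$, $k_i(j\omega)$ lies in the open first quadrant and $m_i(j\omega)$ lies in the open second quadrant. So $\operatorname{Im}(k_i/m_i)<0$, and there is no nonzero imaginary eigenvalue. The eigenvalue 0 is simple, because $k_1(0)D_2+k_2(0)D_1>0$.

Thus, for each $M,D$, no eigenvalue can enter the right half-plane as the parameters move within this neighbourhood. The neighbourhood includes systems with $g_{12}>0$.

**Part 2.** Take identical machines with $X_d=X_q=X$, $X_d'=X_q'=X'$ and $\tau_d=\tau_q=\tau$. Let $\beta=0$. Join every pair of buses by a line of impedance $N(r+jx_0)$, where $x_0>0$ and $0<r\le x_0+X'$.

At the flat point all currents vanish. For perturbations orthogonal to $\mathbf1$, the linearized equations reduce to
$$x(s)\Delta I_d+r\Delta I_q=0,\qquad x(s)\Delta I_q-r\Delta I_d=\Delta\delta,\qquad\Delta P=\Delta I_q,$$
where
$$x(s)=x_0+X'+\frac{X-X'}{1+s\tau}.$$
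Hence
$$K(s)=k(s)\Big(\mathrm{Id}-\frac{\mathbf1\mathbf1^{\mathsf T}}N\Big),\qquad k=\frac1{x+r^2/x}.$$

On $\operatorname{Re}s\ge0$ we have $\operatorname{Re}x\ge x_0+X'\ge r$. So $k$ is analytic and bounded there, and $k(0)>0$. At $s=j\omega$ with $\omega>0$,
$$\operatorname{Im}(x+r^2/x)=(1-r^2/|x|^2)\operatorname{Im}x\le0 .$$
Thus $\operatorname{Im}k(j\omega)\ge0$, and $K(s)/s$ is positive real. So (b) holds, and therefore (a) holds, although $G\ne0$. ∎
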